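\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A direct proof of short time regularity for \\ Navier-Stokes flows with locally $L^3$ initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kang, Miura and Tsai that a suitable weak solution of the 3D Navier-Stokes equations is regular for a short time where its initial data is small in $L^3$. The proof is a single induction on scales. It needs no mild solution, no compactness, no Gronwall inequality and no previously known $\e$-regularity criterion.
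\end{abstract}

\section{Introduction}

The velocity $v$ and the pressure $\pi$ of a viscous incompressible fluid in three dimensions obey the Navier-Stokes equations
\begin{equation}\label{NS}\tag{\textsc{ns}}
\pd_t v-\Delta v+v\cdot\nb v+\nb\pi=0,\qquad \nb\cdot v=0 .
\end{equation}
The system is preserved when $v$ and $\pi$ are replaced by $\lambda v(\lambda x,\lambda^2t)$ and $\lambda^2\pi(\lambda x,\lambda^2t)$, and so is the $L^3$ norm of the initial data $v_0$. Kato \cite{Kato} showed that small data in $L^3(\R^3)$ generate solutions with $|v|\le C/\sqrt t$.

Since the pressure is nonlocal, it is not clear that this smoothing survives when $v_0$ is controlled only in a ball. Jia and \v Sver\'ak \cite{JS} proved that it does for data locally in $L^m$, $m>3$. The critical case $m=3$ was settled independently by Barker and Prange \cite{BP} and by Kang, Miura and Tsai \cite{KMT}. Our purpose is to reprove the main theorem of \cite{KMT}, on which its applications to local Leray solutions and to discretely self-similar solutions rest. For $z_0=(x_0,t_0)$ we write $Q_{z_0,r}=B_r(x_0)\times(t_0-r^2,t_0)$.

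\begin{theorem}[{\cite[Theorem 1.1]{KMT}}]\label{th1}
There exist absolute constants $\e_0,c_0\in(0,1)$ and $C_1>0$ with this property. Given $M>0$, put $T_1=c_0(1+M)^{-6}$ and $Q=B_1\times(0,T_1)$. Let $(v,\pi)$ be a suitable weak solution of \eqref{NS} in $Q$ with initial data $v_0$, and assume
\begin{equation}\label{hyp1}
\norm{v_0}_{L^3(B_1)}\le\e_0,\qquad
\norm{v}_{L^\infty_tL^2_x\cap L^2_tH^1_x(Q)}^2+\norm{\pi}_{L^2_tL^{3/2}_x(Q)}\le M .
\end{equation}
Then $v$ is regular in $B_{1/4}\times(0,T_1)$, where it satisfies
\begin{equation}\label{concl1}
|v(x,t)|\le \frac{C_1}{\sqrt t},
\end{equation}
and moreover
\begin{equation}\label{concl2}
\sup_{z_0\in B_{1/4}\times(0,T_1)}\ \sup_{0<r<\infty}\ \frac1{r^2}\int_{Q_{z_0,r}\cap Q}|v|^3\,dz\le1 .
\end{equation}
\end{theorem}

As in \cite{CKN,KMT}, regular means locally essentially bounded, and pointwise bounds are understood almost everywhere.

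Three methods are known for such results; see the survey \cite[Section 3]{BPsurvey}. In \cite{JS,KMT} one localizes $v_0$, subtracts the mild solution with the localized data, and develops a regularity theory for the perturbed equations by compactness. In \cite{BP} the same perturbed equations are treated by an iteration of Caffarelli-Kohn-Nirenberg type. The simplest earlier proof that we know is the later one of Kang, Miura and Tsai \cite{KMT2}, developed further in \cite{KMT3,Kwon}, which estimates $v$ itself. It takes the supremum of the scaled local energy over a range of radii, treats small and large radii separately with thresholds depending on $M$, and propagates smallness in time by a nonlinear Gronwall lemma. It then invokes the $\e$-regularity criterion of Caffarelli, Kohn and Nirenberg \cite[Proposition 1]{CKN}. It allows more general data and pressure than \eqref{hyp1}, and gives the shorter time $c(1+M^{18})^{-1}$.

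Each of these proofs has two stages: an argument special to the initial time, and an $\e$-regularity theory. We show that the first stage can be omitted. The induction behind the criterion of \cite{CKN} can be run on cylinders that are cut off at $t=0$, provided that one propagates the right bound. That bound is the following.

\begin{theorem}\label{th2}
There exist absolute constants $\e_*\in(0,1)$ and $C_*\ge1$ with this property. Let $0<T\le\frac14$ and $Q=B_1\times(0,T)$, and let $(v,\pi)$ be a suitable weak solution of \eqref{NS} in $Q$ with initial data $v_0$. Assume that, for some $0<\e\le\e_*$,
\begin{equation}\label{hyp2}
\int_{B_1}|v_0|^3\,dx+\int_Q\big(|v|^3+|\pi|^{3/2}\big)\,dz\le\e^3 .
\end{equation}
Then for every $z_0=(x_0,t_0)\in B_{1/2}\times(0,T)$ and every $r>0$,
\begin{equation}\label{profile}
\bigg(\frac1{r^2}\int_{Q_{z_0,r}\cap Q}|v|^3\,dz\bigg)^{1/3}\le C_*\e\,\min\Big(1,\frac r{\sqrt{t_0}}\Big).
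\end{equation}
\end{theorem}

\noindent{\it Comments for Theorem \ref{th2}:}

\begin{enumerate}
\item Both conclusions of Theorem \ref{th1} are contained in \eqref{profile}. The first entry of the minimum gives \eqref{concl2}, and the second gives \eqref{concl1} as $r\to0$. The number $M$ is used only to check \eqref{hyp2}.

\item The proof assumes only textbook analysis: the Sobolev and Calder\'on-Zygmund inequalities, the gradient estimate for harmonic functions, and Lebesgue's differentiation theorem. No regularity result for the Stokes or Navier-Stokes equations is quoted.

\item The right side of \eqref{profile} is dictated by the data. If the local energy inequality is tested with a backward heat kernel concentrated at scale $r$ near $z_0$, then $v_0$ contributes at most $C\norm{v_0}_{L^3}^2/(r^2+t_0)$. Multiplied by $r^2$, this has the size of the square of \eqref{profile}. The nonlinear terms add two geometric series, one on each side of the scale $\sqrt{t_0}$; see \eqref{sum}.

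\item The tools are classical. The induction with backward heat kernels, in which the pressure may decay more slowly than $|v|^2$, is that of \cite{CKN} and goes back to Scheffer \cite{Scheffer}; see also \cite[Chapter 15]{RRS}. Lemma \ref{lem-p} is the standard pressure estimate of partial regularity theory, cf.~\cite{Lin,LS}. The closest works are \cite{BP}, which applies such an induction after subtracting a mild solution, and \cite{KMT2}, which avoids the subtraction by keeping $v_0$ in the local energy inequality. What we add is the observation that the induction propagates \eqref{profile} for $v$ itself, and so proves the whole theorem.
\end{enumerate}

Section \ref{S2} contains the definitions and the standard inequalities. In Section \ref{S3} we prove one estimate for the pressure and one for the velocity, and deduce Theorems \ref{th2} and \ref{th1}.

\section{Preliminaries}\label{S2}

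The letter $C$ stands for absolute constants. Let $Q=B_1\times(0,T)$. A pair $(v,\pi)$ is a \emph{suitable weak solution} in $Q$ if
\[
v\in L^\infty_tL^2_x\cap L^2_tH^1_x(Q),\qquad \pi\in L^{3/2}(Q),
\]
if it solves \eqref{NS} as distributions, and if the local energy inequality \eqref{LEI} below holds for all nonnegative $\phi\in C_c^\infty(Q)$ and a.e.~$t$. (For such $\phi$ the term with $v_0$ is absent.) It has \emph{initial data} $v_0$ if $v(t)\to v_0$ in $L^2_{\rm loc}(B_1)$ as $t\to0^+$. In that case
\begin{equation}\label{LEI}
\begin{split}
\int|v|^2\phi(x,t)\,dx&+2\int_0^t\!\!\int|\nb v|^2\phi
\le\int|v_0|^2\phi(x,0)\,dx\\
&+\int_0^t\!\!\int|v|^2(\pd_t\phi+\Delta\phi)+\int_0^t\!\!\int(|v|^2+2\pi)\,v\cdot\nb\phi
\end{split}
\end{equation}
holds for all nonnegative $\phi\in C_c^\infty(B_1\times[0,T))$ and a.e.~$t$. To see this, multiply $\phi$ by $\eta(t/h)$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. As $h\to0$, the term containing $\eta'$ tends to $\int|v_0|^2\phi(x,0)\,dx$. The values of $\phi$ after time $t$ play no role in \eqref{LEI}.

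We use three standard inequalities. Let $B$ be a ball of radius $r$. First, if $I$ is an interval of length $|I|\le r^2$, then
\begin{equation}\label{interp}
\int_{B\times I}|v|^3\le C|I|^{1/4}\bigg(\esssup_{t\in I}\int_B|v|^2\,dx+\int_{B\times I}|\nb v|^2\bigg)^{3/2}.
\end{equation}
Indeed, the H\"older and Sobolev inequalities on $B$ give
$\norm v_{L^3}^4\le C\norm v_{L^2}^2(\norm{\nb v}_{L^2}^2+r^{-2}\norm v_{L^2}^2)$.
One integrates this over $I$ and applies H\"older's inequality in time. Second, the Riesz transforms $R_j=\pd_j(-\Delta)^{-1/2}$ satisfy the Calder\'on-Zygmund inequality
\begin{equation}\label{CZ}
\norm{R_iR_jf}_{L^{3/2}(\R^3)}\le C\norm f_{L^{3/2}(\R^3)} .
\end{equation}
Third, if $h$ is harmonic in $B$, then on the concentric ball of radius $r/2$,
\begin{equation}\label{harm}
|\nb h|\le Cr^{-3}\norm h_{L^{3/2}(B)} .
\end{equation}

\section{Local analysis up to the initial time}\label{S3}

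In the first two subsections, $(v,\pi)$ is a suitable weak solution in $Q=B_1\times(0,T)$, $T\le\frac14$, with initial data $v_0\in L^3(B_1)$, and the point $z_0=(x_0,t_0)\in B_{1/2}\times(0,T)$ is fixed. For $0<r\le\frac12$ set
\[
B(r)=B_r(x_0),\qquad I(r)=\big(\max(t_0-r^2,0),\,t_0\big),\qquad Q(r)=B(r)\times I(r).
\]
Thus $Q(r)=Q_{z_0,r}\cap Q$, and $I(\frac12)=(0,t_0)$. Let $(f)_r$ be the mean of $f(\cdot,t)$ over $B(r)$, which is a function of $t$. We work with the dimension-free quantities
\[
U(r)=r^{-2/3}\norm v_{L^3(Q(r))},\qquad
P(r)=r^{-4/3}\norm{\pi-(\pi)_r}_{L^{3/2}(Q(r))} .
\]
The first of them is the left side of \eqref{profile}.

\subsection{Estimates for the pressure and the velocity}

\begin{lemma}[Pressure estimate]\label{lem-p}
There is an absolute constant $C_2$ such that, for all $r,\theta\in(0,\frac12]$,
\[
P(\theta r)\le C_2\,\theta^{5/3}P(r)+C_2\,\theta^{-4/3}U(r)^2 .
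\]
\end{lemma}

\begin{proof}
For a.e.~$t$ we have $-\Delta\pi=\pd_i\pd_j(v_iv_j)$ in $B_1$. Hence $\pi-(\pi)_r=q+h$, where $q=R_iR_j(\mathbf 1_{B(r)}v_iv_j)$ and $h$ is harmonic in $B(r)$. By \eqref{CZ} and \eqref{harm},
\[
\norm q_{L^{3/2}(\R^3)}\le C\norm v_{L^3(B(r))}^2,\qquad
\norm{h-(h)_{\theta r}}_{L^{3/2}(B(\theta r))}\le C\theta^3\norm h_{L^{3/2}(B(r))} .
\]
Inserting $h=\pi-(\pi)_r-q$ in the last norm, we obtain
\[
\norm{\pi-(\pi)_{\theta r}}_{L^{3/2}(B(\theta r))}\le C\theta^3\norm{\pi-(\pi)_r}_{L^{3/2}(B(r))}+C\norm v_{L^3(B(r))}^2 .
\]
Take the $L^{3/2}$ norm over $I(\theta r)\subset I(r)$ and multiply by $(\theta r)^{-4/3}$.
\end{proof}

We now fix an absolute constant $\theta\in(0,\frac12]$ with $C_2\theta^{1/6}\le\frac12$, and put
\[
r_k=\tfrac12\theta^k,\qquad U_k=U(r_k),\qquad P_k=P(r_k)\qquad(k\ge0).
\]

\begin{lemma}[Velocity estimate]\label{lem-v}
For every $n\ge1$,
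\begin{equation}\label{vel}
\frac{U_n^2}{r_n^2}\le \frac{C\norm{v_0}_{L^3(B_1)}^2}{r_n^2+t_0}+CU_0^2+C\sum_{k=0}^{n-1}\frac{U_k^3+U_kP_k}{r_k^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a radial function $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. For $0\le t\le t_0$ we use in \eqref{LEI} the test function
\[
\phi=\chi(x-x_0)\,\Gamma,\qquad \Gamma=s^{-3/2}e^{-|x-x_0|^2/(4s)},\qquad s=r_n^2+t_0-t .
\]
Let $d=|x-x_0|+\sqrt s$. Then $\pd_t\Gamma+\Delta\Gamma=0$, $\Gamma\le Cd^{-3}$ and $|\nb\Gamma|\le Cd^{-4}$. Wherever a derivative of the cut-off is nonzero, we have $\frac14\le d\le2$. Therefore
\begin{equation}\label{phi}
|\pd_t\phi+\Delta\phi|\le C,\qquad |\nb\phi|\le Cd^{-4}.
\end{equation}
On $Q(r_n)$ the cut-off equals $1$ and $r_n^2\le s\le2r_n^2$, so that $\phi\ge C^{-1}r_n^{-3}$. Also, by \eqref{interp},
\[
\frac{U_n^2}{r_n^2}\le\frac C{r_n^3}\bigg(\esssup_{t\in I(r_n)}\int_{B(r_n)}|v|^2\,dx+\int_{Q(r_n)}|\nb v|^2\bigg).
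\]
It is thus enough to bound the three terms on the right of \eqref{LEI}, for $t<t_0$, by the three terms on the right of \eqref{vel}.

For the first term, H\"older's inequality gives
\begin{equation}\label{data}
\int|v_0|^2\phi(x,0)\,dx\le\norm{v_0}_{L^3(B_1)}^2\norm{\Gamma(\cdot,0)}_{L^3(\R^3)}=\frac{C\norm{v_0}_{L^3(B_1)}^2}{r_n^2+t_0}.
\end{equation}
By \eqref{phi}, the second term is at most $C\int_{Q(r_0)}|v|^2\le CU_0^2$.

For the third term, split $Q(r_0)=B(\frac12)\times(0,t_0)$ into the sets
\[
S_k=Q(r_k)\setminus Q(r_{k+1})\quad(0\le k\le n-2),\qquad S_{n-1}=Q(r_{n-1}).
\]
On $S_k$ we have $d\ge r_{k+1}=\theta r_k$, and so $|\nb\phi|\le Cr_k^{-4}$. Since $\nb\cdot v=0$ and $\phi$ is constant on each sphere centered at $x_0$, at a.e.~time we have
\[
\int_{B(\rho)}v\cdot\nb\phi\,dx=\int_{B(\rho)}v\cdot\nb\big(\phi-\phi|_{\pd B(\rho)}\big)\,dx=0\qquad(0<\rho\le\tfrac12).
\]
Every nonempty time slice of $S_k$ is such a ball or the difference of two such balls. Hence we may replace $\pi$ by $\pi-(\pi)_{r_k}$ on $S_k$ without changing the integral over any time slice. By H\"older's inequality, the third term is then at most
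\[
C\sum_{k=0}^{n-1}\frac1{r_k^4}\int_{Q(r_k)}\Big(|v|^3+|v|\,|\pi-(\pi)_{r_k}|\Big)
\le C\sum_{k=0}^{n-1}\frac{U_k^3+U_kP_k}{r_k^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Let $\om_k=\min(1,r_k/\sqrt{t_0})$. Then $\om_0=1$, $\om_{k-1}\le\om_k/\theta$, and
\begin{equation}\label{sum}
\sum_{k=0}^{n-1}\frac{\om_k^{5/2}}{r_k^2}\le C\min\Big(\frac1{r_n^2},\frac1{t_0}\Big)=C\,\frac{\om_n^2}{r_n^2}.
\end{equation}
Indeed, the sum is at most $\sum_{k<n}r_k^{-2}\le r_n^{-2}$, and it is also at most
\[
\sum_{r_k\ge\sqrt{t_0}}r_k^{-2}+t_0^{-5/4}\sum_{r_k<\sqrt{t_0}}r_k^{1/2}\le\frac C{t_0}.
\]

Let $\de=K\e$. The constants $K\ge3$ and $\e_*\le1/K$ will be chosen below; in particular $\de\le1$. We prove by induction that
\begin{equation}\label{claim}
U_k\le\de\om_k,\qquad P_k\le(\de\om_k)^{3/2}\qquad\text{for all }k\ge0 .
\end{equation}
By \eqref{hyp2} we have $U_0\le2\e\le\de$ and $P_0\le2^{7/3}\e^2\le\de^2\le\de^{3/2}$. This is the case $k=0$.

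Let $n\ge1$ and assume \eqref{claim} for all $k<n$. Lemma \ref{lem-p} and the choice of $\theta$ give
\[
P_n\le C_2\theta^{5/3}\Big(\frac{\de\om_n}\theta\Big)^{3/2}+C_2\theta^{-4/3}\Big(\frac{\de\om_n}\theta\Big)^2
\le\Big(\frac12+C_2\theta^{-10/3}\de^{1/2}\Big)(\de\om_n)^{3/2}.
\]
Next consider \eqref{vel}. We have $\norm{v_0}_{L^3(B_1)}\le\e$, $U_0\le2\e$ and $1\le(r_n^2+t_0)^{-1}\le\om_n^2/r_n^2$. So the first two terms on the right are at most $C\e^2\om_n^2/r_n^2$. In the last term we use $U_k^3+U_kP_k\le2(\de\om_k)^{5/2}$ and \eqref{sum}. The result is
\[
U_n^2\le C_3\big(\e^2+\de^{5/2}\big)\om_n^2=C_3\big(K^{-2}+\de^{1/2}\big)(\de\om_n)^2 ,
\]
where $C_3$ is an absolute constant that does not depend on $K$. Choose first $K=\max(3,\sqrt{2C_3})$, and then $\e_*\le1/K$ so small that
\[
\big(C_3+C_2\theta^{-10/3}\big)(K\e_*)^{1/2}\le\tfrac12 .
\]
Then \eqref{claim} holds for $k=n$, and the induction is complete.

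If $0<r\le\frac12$, take $k$ with $\theta r_k<r\le r_k$. By \eqref{claim},
\[
U(r)\le\theta^{-2/3}U_k\le\theta^{-5/3}K\e\,\min(1,r/\sqrt{t_0}).
\]
If $r>\frac12$, the minimum in \eqref{profile} equals $1$, and the left side is at most $2\e$ by \eqref{hyp2}. This proves \eqref{profile} with $C_*=\theta^{-5/3}K$. \qed

\subsection{Proof of Theorem \ref{th1}}

Let $\e=\min(\e_*,1/C_*)$ and $\e_0=\e/2$. We apply \eqref{interp} to $v$ and H\"older's inequality in time to $\pi$. By \eqref{hyp1},
\[
\int_Q\big(|v|^3+|\pi|^{3/2}\big)\,dz\le CT_1^{1/4}M^{3/2}\le Cc_0^{1/4}.
\]
Choose $c_0\le\frac14$ so that the right side is at most $\e^3/2$. Then \eqref{hyp2} holds with $T=T_1$, and Theorem \ref{th2} yields
\[
\frac1{r^2}\int_{Q_{z_0,r}\cap Q}|v|^3\,dz\le\min\big(1,\,r^3t_0^{-3/2}\big)
\qquad\text{for all } z_0\in B_{1/2}\times(0,T_1),\ r>0 .
\]
This contains \eqref{concl2}. If $r<\sqrt{t_0}$, then $Q_{z_0,r}\subset Q$ and $|Q_{z_0,r}|\ge r^5$, so the mean of $|v|^3$ over $Q_{z_0,r}$ is at most $t_0^{-3/2}$. By Lebesgue's differentiation theorem for parabolic cylinders, these means tend to $|v(z_0)|^3$ as $r\to0$ for a.e.~$z_0$. Hence \eqref{concl1} holds with $C_1=1$, and in particular $v$ is regular in $B_{1/4}\times(0,T_1)$. \qed

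\begin{remark*}
The data enters only through \eqref{data}, so the data of \cite{KMT2} can be treated as well. Suppose that, instead of the $L^3$ bound on $v_0$ in \eqref{hyp2}, we know at the given point $z_0$ that
\begin{equation}\label{morrey}
\int_{B_\rho(x_0)\cap B_1}|v_0|^2\,dx\le\e^2\big(\rho+\sqrt{t_0}\big)\qquad\text{for all }\rho>0 .
\end{equation}
With $s=r_n^2+t_0$ and $g(\rho)=s^{-3/2}e^{-\rho^2/(4s)}$, Fubini's theorem gives
\[
\int|v_0|^2\phi(x,0)\,dx\le\e^2\int_0^\infty\big(\rho+\sqrt{t_0}\big)\,|g'(\rho)|\,d\rho\le\frac{C\e^2}{r_n^2+t_0}.
\]
Thus \eqref{profile} still holds at $z_0$, with other absolute constants. Condition \eqref{morrey} is satisfied at every $z_0$ if $v_0$ is small in $L^{3,\infty}(B_1)$. If only $N=\sup_{0<\rho\le1}\rho^{-1}\int_{B_\rho}|v_0|^2\le\e^2$ is known, it is satisfied whenever $t_0\ge\e^{-4}N^2|x_0|^2$. This is the paraboloid found in \cite[Theorem 1.1]{KMT2}.
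\end{remark*}

\end{document}
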